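\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}

\begin{document}
\title{Bouchet's conjecture for $3$-edge-connected signed planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouchet conjectured in 1983 that every flow-admissible signed graph has a nowhere-zero $6$-flow.
A nowhere-zero modulo $6$-flow is known to exist, but small edge-cuts can prevent its conversion into an integer-valued flow.
The best known bound is $8$, even for $3$-connected planar graphs.
We prove the conjecture for all $3$-edge-connected signed planar graphs.
The proof combines a conversion theorem, which does not need planarity,
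with a construction of modulo $6$-flows that controls $3$-edge-cuts and $4$-edge-cuts simultaneously.
\end{abstract}

\begin{center}
{\bf\small Keywords:} {\small\it Signed graph; Integer flow; Modulo flow; Planar graph; Perfect matching}
\end{center}

\section{Introduction}

By a theorem of Tutte~\cite{Tutte}, integer-valued flows in an ordinary graph can be found by modular arithmetic,
and this is how Seymour~\cite{Seymour} obtained his $6$-flow theorem.
Bouchet~\cite{Bouchet} conjectured that {\em every flow-admissible signed graph has a nowhere-zero $6$-flow.}
Tutte's theorem fails for signed graphs, and Cheng, Lu, Luo and Zhang~\cite{CLLZ} studied how much of it can be saved.
The modular half of Bouchet's conjecture was then settled by DeVos, Li, Lu, Luo, Zhang and Zhang.

\begin{theorem}[\cite{DLLLZZ}, Theorem 1.3]\label{TH:mod6}
Every flow-admissible signed graph has a nowhere-zero modulo $6$-flow
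in which an even number of negative edges have odd values.
\end{theorem}

What remains is to find such a flow that can be converted into an integer-valued one.
We do this for $3$-edge-connected planar graphs.

\subsection{Basic definitions}

We follow the notation of~\cite{CLLZ}. A signed graph $G$ has a signature $\sigma\colon E(G)\to\{\pm1\}$.
An orientation $\tau$ gives the two half-edges $h,h'$ of each edge $e$ signs with $\tau(h)\tau(h')=-\sigma(e)$.
The {\em outflow} of a mapping $f$ at a half-edge $h$ of $e$ is $\tau(h)f(e)$, and $\partial f(v)$ is the sum of the outflows at $v$.
A {\em $k$-NZF} is an integer mapping with $\partial f=0$ and $0<|f|<k$.
The graph $G$ is {\em flow-admissible} if it has a $k$-NZF for some $k$.

The sign of a path or circuit is the product of the signs of its edges.
A subgraph is {\em unbalanced} if it has a negative circuit.
A $2$-edge-connected signed graph is flow-admissible unless it can be switched to have exactly one negative edge~\cite{Bouchet}.

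We identify a vertex set $X$ with the subgraph it induces.
The edges leaving $X$ are its {\em legs}, their number is $d(X)$, and their ends in $X$ are the {\em ends} of $X$.
A {\em flow on $X$} is defined on the edges and legs of $X$ and has zero boundary at each vertex of $X$.
A {\em block} of a subcubic graph is a maximal $2$-edge-connected subgraph, possibly a single vertex.

\subsection{Integer-valued flows in signed planar graphs}

For general signed graphs, the bound $11$ of~\cite{DLLLZZ} was recently lowered to $9$ by Han, Li, Luo and Zhou~\cite{HLLZ}
and to $8$ by Echeverr\'ia and Henderschedt~\cite{EH}.
The earlier results closest to ours are the following.

\begin{theorem}\label{TH:previous}
Let $G$ be a flow-admissible signed graph.
\begin{enumerate}
\item {\rm(\cite{LMSZ})} If $G$ is bridgeless and planar, then it has an $8$-NZF.
\item {\rm(\cite{DNS})} If $G$ is $3$-edge-connected, then it has an $8$-NZF.
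\item {\rm(\cite{KR})} If $G$ is series-parallel, then it has a $6$-NZF, and $6$ is best possible.
\item {\rm(\cite{Nurse})} If $G$ is cubic and cyclically $5$-edge-connected, then it has a $6$-NZF.
\end{enumerate}
\end{theorem}

Our main result gives the conjectured value with no restriction on cuts of size $3$ or $4$.

\begin{theorem}\label{TH:main}
Every flow-admissible $3$-edge-connected signed planar graph has a $6$-NZF.
\end{theorem}

This does not settle the full conjecture. Both planarity and $3$-edge-connectivity are used in the proof.
The Four Color Theorem is not used.

\subsection{Conversion of modulo $6$-flows}

Let $G$ be a $3$-edge-connected cubic signed graph with a fixed vertex $v_0$.
A {\em $3$-set} is a set $S\not\ni v_0$ with $d(S)=3$ and $2\le|S|\le|V(G)|-2$.
Every $3$-set is $2$-connected, and any two $3$-sets are nested or disjoint.

A {\em solution} on $X$ is a nowhere-zero $\Z_6$-flow $\phi$ on $X$.
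An edge of value $\pm w$, where $w\in\{1,2,3\}$, has {\em weight} $w$, and it is {\em odd} or {\em even} as $w$ is.
The {\em sign} $\sgn\phi$ is the product of $\sigma$ over the odd edges with both ends in $X$.

A {\em lift} is an integer vector $\beta$ on the legs, with $|\beta|\le5$, that is congruent to the outflow of $\phi$.
It is {\em realizable} if it is the outflow of a $6$-NZF on $X$.
It is {\em compatible} if $\sum\beta\equiv1-\sgn\phi\pmod 4$.
If $f\equiv\phi$ is any integer mapping with outflow $\beta$, then
\begin{equation}\label{EQ:comp}
\beta\text{ is compatible}\iff\tfrac16\textstyle\sum_{v\in X}\partial f(v)\text{ is even.}
\end{equation}

Suppose that the legs of $X$ have total weight $4$, and that the lift with entries $\pm1,\pm2$ (the {\em least lift}) is incompatible.
Then $X$ is unbalanced. Indeed, if $X$ were all-positive, then $\sum\beta$ would be a multiple of $6$ and hence zero.
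Such a set is called {\em light} if it is $2$-connected. Its legs have weights $1,1,2$ or $1,1,1,1$.

A $3$-set is {\em exact} for $\phi$ if there are signs $\varepsilon_1,\varepsilon_2,\varepsilon_3$ such that its lifts satisfy
$\sum\varepsilon_i\beta_i\equiv0\pmod6$, and all lifts with $\sum\varepsilon_i\beta_i=0$ are compatible and realizable.
Thus an exact $3$-set can be treated as a single vertex.

\begin{definition}
Let $\phi$ be a solution on $X$. A light set $K\subseteq X$ is {\em harmless} if one of the following holds.
\begin{enumerate}
\item[\rm(H1)] Some exact $3$-set in $X$ meets $K$ and is not contained in $K$.
\item[\rm(H2)] $K\subseteq Z\subseteq X$ for a $3$-set $Z$ that has two legs of weight $1$ in common with $K$,
and both lifts on $Z$ with entries $\pm1$ on these legs are realizable.
\item[\rm(H3)] $K=Z\setminus R$ for $3$-sets $R\subset Z\subseteq X$ with a common leg,
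where $R$ is light and all its light proper subsets are harmless.
\end{enumerate}
The other light sets are {\em bad}.
The {\em defect} of $\phi$ is the largest number of bad sets that are pairwise disjoint and non-adjacent.
\end{definition}

\begin{theorem}\label{TH:convert}
Let $X$ be $V(G)$ or a $3$-set, and let $\phi$ be a solution on $X$ of defect $b$.
Then every compatible lift $\beta$ with $2b+\sum|\beta|\le8$ is realizable.
\end{theorem}

Factors and matchings were used for conversion in~\cite{CLLZ,Nurse,EH}, and the auxiliary graph below is essentially that of~\cite{Nurse,EH}.
Building a modulo $6$-flow one circuit at a time is Seymour's method~\cite{Seymour}, in the form given in~\cite{DLLLZZ}.
Lemma~\ref{LE:ear} is an argument from~\cite{DNS}.

\section{Proof of Theorem~\ref{TH:convert}}

Contract each maximal exact $3$-set to a vertex, whose half-edges are signed by the $\varepsilon_i$.
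By~\eqref{EQ:comp}, this preserves compatibility.
Represent all outflows by numbers in $\{1,\dots,5\}$, called {\em loads}.
After switching, the loads at each vertex sum to $6$.

A negative edge has equal loads at its ends.
A positive edge has loads $w$ and $6-w$, and we subdivide it into two edges with these loads.
We likewise subdivide a leg of load $w$ on which $\beta=w-6$.
In the resulting graph $\Gamma$, the loads at every vertex sum to $6$ and the legs have loads $|\beta|$.
By~\eqref{EQ:comp}, $\Gamma$ has even order.

Subtracting $6$ from the loads on a matching gives nonzero values in $[-5,5]$, with zero boundary at all covered vertices.
Hence a perfect matching of $\Gamma$ realizes $\beta$.

For a nonempty set $U\subseteq V(\Gamma)$, let $w(U)$ be the total load of its legs, of which there are at least two.
The number $w(U)$ is even, and $3$-edge-connectivity gives $w(U)\ge4$.
A factor-critical subgraph is bridgeless and has odd order.
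So if it has $w=4$, then it corresponds to a light set that does not satisfy (H1).

By the Gallai--Edmonds theorem~\cite{LP}, there is a set $A_0$ with the following properties:
the odd components of $\Gamma-A_0$ are factor-critical, the even ones have perfect matchings,
and $A_0$ can be matched into distinct odd components.
Call an odd component {\em optional} if it is light and satisfies (H2).

It suffices to match the other odd components into $A_0$.
For then the Mendelsohn--Dulmage theorem~\cite{LP} gives a matching that misses only one vertex in each of some optional components,
and uses no leg of these components.
We take the maximal sets $Z$ given by (H2) for these components, and replace the values inside each $Z$ by a $6$-NZF with the same outflow.

Suppose that Hall's condition fails for a set $\mathcal K$ of non-optional odd components.
Let $A$ be its neighborhood, so that $|\mathcal K|>|A|$, and let $W=A\cup\bigcup\mathcal K$.
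For $U\subseteq V(\Gamma)$, let $\lambda(U)$ be the total load of the half-edges at $A\cap U$ that do not lead to $\bigcup\mathcal K$. Put
\[q(U)=\lambda(U)+\sum(w(K)-6),\]
where the sum is over the members $K\subseteq U$ of $\mathcal K$ that are not bad.
The only negative terms come from members $K=Z\setminus R$ as in (H3).

Fix such a member, and let $c$ be the common leg of $Z$ and $R$. It has load $2$ or $4$.
The other two legs of $R$ have load $1$ and join $A$ to $K$.
So every member of $\mathcal K$ that meets $R$ lies in $R$, and none of them is bad.
If there are $m$ of them, then counting loads at $A\cap R$ gives
\begin{equation}\label{EQ:count}
q(R)+2+\kappa=6(|A\cap R|-m).
\end{equation}
Here $\kappa$ is the load of $c$ if $c$ joins $A\cap R$ to $\bigcup\mathcal K$.
It is minus that load if the end of $c$ in $R$ lies in $\bigcup\mathcal K$, and it is $0$ otherwise.

\begin{claim}\label{CL:q}
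$q(Z)\ge0$. If $q(Z)=0$, then $Z\subseteq W$ and $\kappa\ne0$. If $q(Z)=2$, then $\kappa=0$.
\end{claim}
\begin{proof}
We have $q(Z)=q(R)-2$. By~\eqref{EQ:count}, this number is even and the statements about $\kappa$ hold.
We use induction on $|Z|$. Let $Z_1,Z_2,\dots$ be the maximal sets of the same kind inside $R$.
Then $q(R)$ is the sum of the $q(Z_j)$ and of further nonnegative terms.

Suppose that $q(R)\le2$, so that $\kappa\neq0$. We show that $R\subseteq W$.
If $q(Z_j)=2$ for some $j$, then all other terms vanish.
The even leg $c_j$ of $Z_j$ has $\kappa_j=0$, so $c_j\ne c$ and its outer end is not in $W$.
Then $R\setminus(W\cup Z_j)$ is a nonempty set whose only leg is $c_j$, which is impossible.
Hence every $Z_j$ has $q(Z_j)=0$ and lies in $W$.
The legs of $R\setminus W$ now have total load at most $2$, so this set is empty.

It remains to exclude $q(R)=0$. In that case~\eqref{EQ:count} gives either $\kappa=4$ and $|R|$ odd, or $\kappa=-2$ and $|R|$ even.
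By~\eqref{EQ:comp}, both say that the least lift on $R$ is compatible. But $R$ is light.
\end{proof}

Let $\ell$ be the total load of the legs of $\Gamma$ that do not end in $\bigcup\mathcal K$. Counting loads at $A$ gives
\[6(|\mathcal K|-|A|)\le2b+\textstyle\sum|\beta|-q(V(\Gamma))-\ell.\]
So $|\mathcal K|-|A|=1$ and $q(V(\Gamma))+\ell\le2$.
The second paragraph of the proof of Claim~\ref{CL:q}, applied to $V(\Gamma)$ with $\ell$ as one more nonnegative term, gives $V(\Gamma)=W$.
Thus $\Gamma$ has odd order, a contradiction. \qed

\medskip
The same construction gives the following lemma.

\begin{lemma}\label{LE:vertex}
Let $\phi$ be a solution of sign $+1$ on $V(G)$. Let $\beta$ be a lift on a vertex $v$ with $\sum\beta=0$,
and let $e$ be the edge on which $|\beta|$ is largest.
If $\beta$ does not extend to a $6$-NZF of $G$, then there are $6-|\beta(e)|$ disjoint light sets avoiding $v$.
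If $|\beta(e)|=5$, then there is one avoiding both ends of $e$.
\end{lemma}
\begin{proof}
Form $\Gamma$ without contracting anything. The edge $vu$ of $\Gamma$ corresponding to $e$ has load $w=6-|\beta(e)|$ and lies in no perfect matching.
Hence there is a set $A\ni u,v$ such that $\Gamma-A$ has $|A|$ factor-critical components.
Their legs have total load at most $6|A|-2w$, so at least $w$ of them are light.
If $w=1$, then $e$ is not subdivided, since a load at a vertex of degree three is at most $4$.
\end{proof}

\section{Proof of Theorem~\ref{TH:main}}

We first construct solutions with no light set of four legs, treating $3$-sets as vertices (Section~\ref{SEC:safe}).
We then show that their sign can be changed (Section~\ref{SEC:sign}).
Next we use an unbalanced circuit to obtain all odd values on two legs at the cost of defect $2$ (Section~\ref{SEC:root}).
These tools handle the $3$-sets by induction (Section~\ref{SEC:three}).

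\subsection{Reductions}

It suffices to treat cubic graphs. Replace a vertex of degree $d\ge4$ by an all-positive prism over a $d$-circuit.
Subdivide the edges of its outer circuit, and attach the $d$ half-edges to the new vertices in their cyclic order.
A cut of size at most two in the subdivided prism isolates a subdividing vertex, so the graph stays $3$-edge-connected.
It also stays planar and flow-admissible, and contracting the prism preserves a $6$-NZF.

Let $G$ be a smallest cubic counterexample.
By Theorems~\ref{TH:mod6} and~\ref{TH:convert}, $G$ has five disjoint sets that are $2$-connected and unbalanced and have at most four legs each.

If $G$ has a nontrivial $3$-edge-cut, let $Y_0$ be a minimal side of such a cut and take $v_0\in Y_0$.
For a side $S$ of a nontrivial $3$-edge-cut, let $S+v$ be obtained by joining the legs of $S$ to a new vertex $v$.

\begin{claim}\label{CL:irreducible}
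However the three edges at $v$ are signed, if $S+v$ is flow-admissible, then it has two disjoint unbalanced circuits.
\end{claim}
\begin{proof}
Suppose not. In a solution of sign $+1$ on $S+v$, every circuit of odd edges is then balanced.
There is no light set either, since by~\eqref{EQ:comp} its complement would be unbalanced too.

Take such a solution from Theorem~\ref{TH:mod6}.
By adding $\pm2$ along the odd circuit through $v$ if necessary, we may assume that no edge at $v$ has weight $3$.
Let $L$ be the subgraph of $S$ formed by the edges of weight $1$ or $2$.
Conservation modulo $3$ shows that a component of $L$ containing exactly one end of $S$ is unbalanced,
and that a component containing exactly two is unbalanced together with $v$.
So one component contains all three ends.

Adding $3$ along circuits of this component and $v$ produces all four parity patterns at $v$.
The sign can be kept equal to $+1$: either the component has an unbalanced circuit,
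or conservation shows that all these circuits are balanced.
Adding $\pm2$ along the odd circuit through $v$, and negating, now gives all nowhere-zero triples with zero sum in $\Z_6$.
By Lemma~\ref{LE:vertex}, every triple with zero sum and entries in $\{\pm1,\dots,\pm5\}$ extends to a $6$-NZF of $S+v$.

Replace $S$ in $G$ by a single vertex with the corresponding signs.
At least three disjoint unbalanced circuits remain, so the new graph is flow-admissible.
By minimality it has a $6$-NZF, and this extends to $G$, a contradiction.
\end{proof}

In particular, $S$ is unbalanced and is not a triangle.

A {\em family} on a set through its legs $e_1,e_2$ consists of three solutions with the same odd edges and the same values on all other legs.
We require that $e_1$ and $e_2$ are joined by an odd path, say of sign $s$, and that the inflow $a$ at $e_1$ and the outflow $b$ at $e_2$ run through a line
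\begin{equation}\label{EQ:line}
b\equiv sa+\delta\pmod3.
\end{equation}
The family is {\em even} if its sign is $s$, that is, if its number of unbalanced odd circuits is even.

A solution on a $3$-set is {\em flexible} if it has defect $0$ and has a {\em twin}:
a solution with the same values on the legs, the opposite sign, and defect at most $2$.
A family is flexible if its members are.
A family is {\em rigid} if it is even, $\delta\ne0$, and the $3$-set is exact for each member.
A solution with three even legs is {\em rigid} if all its light sets satisfy (H1).

\begin{proposition}\label{PR:node}
Every $3$-set has a flexible solution with even legs, or two rigid ones with opposite signs.
Through any two of its legs it has
\begin{enumerate}
\item[\rm\bf(A)] a flexible family with $\delta\ne0$, or
\item[\rm\bf(B)] two rigid families with opposite signs, or
\item[\rm\bf(C)] a rigid family and a flexible family with opposite signs.
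\end{enumerate}
\end{proposition}

\subsection{Avoiding light $4$-edge-cuts}\label{SEC:safe}

Contract some disjoint $3$-sets that satisfy Proposition~\ref{PR:node}, and call the new vertices {\em nodes}.
A set without nodes is {\em plain}. On a node we use only the solutions given by the proposition and their negatives.
We work inside a vertex set $\Omega$ such that
\begin{equation}\label{EQ:four}
d(X)\ge4\text{ whenever }X\subseteq\Omega\text{ and }|X|\ge2,\text{ except that }\Omega\text{ itself may be a $3$-set.}
\end{equation}

A {\em pole} is a set $P\subseteq\Omega$ with four legs $e_1,\dots,e_4$; the end of $e_i$ is denoted by $z_i$.
By~\eqref{EQ:four}, a pole is either $2$-connected or a single edge, which we call a {\em rung}.
Its complement is connected, so its legs lie in its outer face.
A $2$-connected pole is {\em dangerous} if it contains a node or is unbalanced.
A solution is {\em safe} if no dangerous pole in its domain has four legs of weight $1$.

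A {\em split} for the pairing $12|34$ is a $2$-edge-cut of $P$ separating $z_1,z_2$ from $z_3,z_4$.
We need three consequences of~\eqref{EQ:four}.

\begin{enumerate}
\item[(P1)] {\em If dangerous poles $X,Y$ meet, neither contains the other, and $d(X\cup Y)\ne3$,
then $X\cup Y$ is a dangerous pole, divided by two splits into $X\setminus Y$, $X\cap Y$ and $Y\setminus X$.}
Indeed, each difference sends at least two edges to $X\cap Y$.
\item[(P2)] {\em The splits for one pairing divide $P$ into a row of poles, called {\em pieces}, that have no split for this pairing.
A $2$-connected pole in $P$ lies in one piece or is a union of consecutive pieces.}
Splits that cross or share an edge would give a set with at most two legs.
A pole meeting several pieces has at least two legs at the first of them and two at the last, and hence no others.
\item[(P3)] {\em A pole with splits for two pairings is a $4$-circuit.} Each of the four corners has three legs.
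\end{enumerate}
When a pairing of a rung is considered, $e_1$ and $e_2$ will always have different ends.

\begin{definition}
A {\em pass} of a pole through $e_1,e_2$ assigns a safe family through $e_1,e_2$ to each allowed pair of values on $e_3,e_4$.
In a {\em closed} pass, all pairs of nonzero even values are allowed.
In an {\em open} pass, one such pair and its negative are allowed, and so are all odd pairs containing the value $3$.
The sign of the family may depend only on the parity of the pair.
\end{definition}

Our constructions repeat one step, which we call {\em running} $Z$.
Some disjoint dangerous poles, called {\em cells}, are contracted.
In the contracted graph, $Z$ is a circuit, a path between two legs, or two disjoint such paths.

Choose a pass for each cell on $Z$ and a family for each node on $Z$. Delete $Z$.
For each open pass, leave a vertex of degree two on its legs $e_3,e_4$.
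This vertex is called a {\em link}, and it accepts the allowed pairs of the pass.
Solve what remains with all its legs even, and give the chords of $Z$ nonzero even values.
Make $Z$ odd. The values along $Z$ are then related as in~\eqref{EQ:line}.

A vertex of $Z$ outside the cells is a {\em unit} if we may give its third edge either value $\pm2$, independently of all other choices.
A node used as a unit is given a family with $\delta\ne0$.
Each unit contributes $\pm1$ to $\delta$, so two units make $\delta$ arbitrary.
Hence a circuit with two units and no link can be solved.
A circuit with links can be solved too: traverse it in one direction, and put the value $3$ on the edge leaving each link.

A set is {\em complete} on two legs if all pairs of odd values on them extend to solutions, all of the same sign.

\begin{lemma}\label{LE:safe}
\begin{enumerate}
\item[\rm(a)] Every subset of $\Omega$, with or without links, has a safe solution with even legs. One leg of each component may be prescribed.
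\item[\rm(b)] Let $T$ be a pole with no split for $12|34$, where $e_3,e_4$ are consecutive in the outer face.
Then $T$ is complete on $e_1,e_2$, by safe solutions in which $e_3,e_4$ are even.
\item[\rm(c)] Let $P=X\cup T$ be a pole, where $T$ is the last of at least two pieces for $12|34$.
A pass of $X$ through $e_1,e_2$ extends to a pass of $P$ of the other type.
In it, the two edges between $X$ and $T$ never both have weight $1$.
\item[\rm(d)] Every pole has a pass through $e_1,e_2$. It is closed unless some split for $12|34$ has a dangerous side containing $z_1,z_2$.
\item[\rm(e)] In a pole $K$ with no split for $12|34$, one can run two disjoint paths from $\{e_1,e_2\}$ to $\{e_3,e_4\}$
so that no dangerous pole other than $K$ has four legs of weight $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We prove all parts together by induction on the number of vertices.

(a) Since solutions can be negated, it suffices to solve each block $B$. This is immediate for a single vertex, node or link.
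Otherwise call a vertex of degree two in $B$ {\em free} if it is not a link.
A pole containing a free vertex has an even leg.
Take as cells the maximal dangerous poles in $B$ with no free vertex; they are disjoint by (P1).

If $B$ has a link, run a circuit through it. Otherwise run a circuit through two free vertices, which serve as units.
Such a circuit exists. If the contracted graph has no cutvertex, this follows from $d(B)\ge3$.
A cutvertex is a cell with two edges on each side, and by~\eqref{EQ:four} a minimal side contains two free vertices.

(b) Take as cells the maximal dangerous poles avoiding $z_3,z_4$. Follow the outer boundary from $e_1$ to $e_2$ through $z_3$ and $z_4$.
By~\eqref{EQ:four}, a repeated vertex would cut off both $z_3$ and $z_4$ and give a split.
So this walk is a path. Run it with the units $z_3,z_4$.

(c) Suppose that the pass of $X$ is closed. Then the two edges between $X$ and $T$ may take any nonzero even values.
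Parts (a) and (b), applied to $T$, give an open pass.
Suppose that it is open. Its link and a closed pass of $T$, given by (d), form a circuit. Solving this circuit gives a closed pass.
In both cases, (P2) shows that a dangerous pole meeting $X$ and $T$ has the legs $e_3,e_4$, one of which has weight $2$ or $3$.

(d) For a rung, use the rung itself. Otherwise take as cells the maximal dangerous poles avoiding $z_3,z_4$.
If a cell $X$ contains $z_1$ and $z_2$, then by maximality the rest is a single piece, and we use (c).
Otherwise no cutvertex cuts off $z_3$ or $z_4$ from both $z_1$ and $z_2$, so each of $z_3,z_4$ lies on a path from $e_1$ to $e_2$.
Run such a path. At most one prescribed leg remains, so the pass is closed by (a).

(e) If the maximal dangerous poles properly contained in $K$ are disjoint, take them as cells.
The paths exist by Menger's theorem, since there is no split.

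Otherwise, by (P1), $K$ is a row of pieces $T_1,\dots,T_k$ for another pairing, with $k\ge3$. We call this the {\em ring case}.
Take closed passes of $T_1$ and $T_k$ through their legs in common with $K$.
Extend the first by (c) up to $T_{k-1}$, and give the edges between $T_{k-1}$ and $T_k$ an allowed even pair.
Safety follows from (c) and (P2).
\end{proof}

A cell is {\em turning} on a path if it is not a $4$-circuit and has a split separating the two legs used by the path from the other two.
We adopt the following rule.
\begin{quote}
Whenever a path through a prescribed end is to be run, it is chosen with the fewest turning cells, subject to the other stated requirements.
\end{quote}

\subsection{Changing the sign}\label{SEC:sign}

A safe solution is {\em alterable} if it uses a flexible solution on a node,
or if there is a solution with the same values on the legs and the opposite sign in which all unsafe poles have a common vertex.
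A construction is {\em controlled} if it can be carried out so that the result is alterable, or in two ways that give opposite signs.

\begin{lemma}\label{LE:ear}
Let $B$ be a plain subcubic graph, $D$ an unbalanced circuit, and $Q$ a path that meets $D$ exactly in its two ends.
Then there are circuits $C_0,C_1\supseteq Q$ of opposite signs such that $B-V(C_0)$ and $B-V(C_1)$ have the same unbalanced blocks.
\end{lemma}
\begin{proof}
Replace $(D,Q)$ by such a pair with a maximal path containing $Q$, and let $x,y$ be its ends.
Delete the interior of the path, and let $B'$ be the block containing $D$.
Every unbalanced circuit of $B'$ contains $x$, for otherwise two disjoint paths from $x,y$ to that circuit would extend $Q$.
So the two circuits of $D\cup Q$ through $Q$ are as required.
\end{proof}

We call $Q$ an {\em ear} of $D$. For paths from $e_1$ to $e_2$, we apply the lemma after adding an edge $z_1z_2$, which is to lie on the ear.
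Blocks are solved independently, so a run without cells is controlled if its prescribed vertices lie on an ear of an unbalanced circuit.

We also use the following {\em rerouting}.
Let $Z$ be a path through one prescribed vertex, or a circuit through two, and suppose that $Z$ contains no cell.
The prescribed vertices divide $Z$ into two {\em halves}. Of any three edge-disjoint paths to $Z$, two end on the same half.
If the paths start at a node or cell, then $Z$ can be rerouted through a node or cell, keeping its prescribed vertices.
If they start on a circuit disjoint from $Z$ and there are no cells, then this circuit has an ear through the prescribed vertices.

A {\em twist} for $12|34$ is a plain unbalanced pole $X\cup T$ as in Lemma~\ref{LE:safe}(c), where $X$ is balanced and $T$ is a rung.
It has a closed pass whose path uses the rung, and an open pass given by (c). The paths of these two passes have opposite signs.

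\begin{lemma}\label{LE:twist}
If the link of a twist lies on a plain unbalanced odd circuit $C$ with no cell and no other link, then the solution is alterable.
\end{lemma}
\begin{proof}
Switch so that the rung is the only negative edge of the twist and of $C$.
Work modulo $3$, and let $\rho$ be the outflow at each end of the rung.
One of the two edges of $C$ next to the rung has value $0$, and the edges from $X$ to the rung are nonzero. So $\rho\ne0$.
Conservation gives $a-b=d+2\rho$, where $d$ depends only on the edges attached to $C$ outside the twist.

Now make the rung even, keeping $\rho$. Join $e_1,e_2$ to the ends of the rung by two disjoint odd paths, and solve the rest of $X$.
With the rest of $C$, these paths form one odd path, and it satisfies the same equation $a-b=d+2\rho$.
So $a$ and $b$ can be kept, and the sign has changed. Every pole that has become unsafe contains the rung.
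\end{proof}

\begin{lemma}\label{LE:control}
\begin{enumerate}
\item[\rm(a)] Running $Z$ is controlled if all existing links lie on $Z$, and $Z$ contains a cell or a node that is not used as a unit.
\item[\rm(b)] A dangerous pole $P$ that is not a twist for $12|34$ has an alterable pass through $e_1,e_2$,
or two passes of the same type with opposite signs.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on the number of vertices, including links and the vertices inside cells, and prove (a) first.

(a) If $Z$ contains a node that is not a unit, use Proposition~\ref{PR:node}. If it contains a cell that is not a twist, use (b).
Otherwise all cells on $Z$ are twists. Give one of them its open pass and the others their closed passes.
Let $D$ be the block of the remainder that contains the new link, regarded as a rung.

If $D$ contains a node or a cell, then some circuit through the link contains one, and we use induction.
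Suppose that it contains neither. If $D$ is unbalanced, then it has an unbalanced circuit through the link, and Lemma~\ref{LE:twist} applies.
Otherwise compare with the closed pass of the same twist.
The unbalanced blocks and the blocks with nodes are the same for the two choices, so the signs are opposite.

(b) Take cells as in Lemma~\ref{LE:safe}(d).

\smallskip
{\em Case 1: $P=X\cup T$, where the cell $X$ contains $z_1,z_2$.}
If $X$ is not a twist, apply induction to $X$ and extend.
Otherwise extend the open pass of $X$ to a closed pass of $P$, and let $C$ be the circuit through the link and $T$.
If $T$ is dangerous or contains a node, use (a). So let $T$ be plain and balanced. If $C$ is unbalanced, use Lemma~\ref{LE:twist}.

Suppose that $C$ is balanced. We construct a closed pass of the opposite sign.
If $T$ is $2$-connected, use the closed pass of $X$ and run the outer circuit of $T$, with the two neighbors of $X$ as units.

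If $T$ is a rung, use the closed pass of $X$ whenever the values on $e_3,e_4$ allow all edges at $T$ to be even.
Otherwise run the outer path of $P$ through $T$, which has the same sign.
The values along this path on the two edges between $X$ and $T$ are then $u$ and $u+d$ modulo $3$, with $d\ne0$.
The rung of $X$ is a chord of the path. Since $C$ is balanced, the two values of this chord give two values of $u$ and change nothing on the legs.
One of them makes $u$ or $u+d$ zero. Every dangerous pole in $P$ has both these edges or $e_3$ as legs, so the pass is safe.

\smallskip
{\em Case 2: Case 1 fails, but $P$ contains a cell or a node.}
If $z_3$ or $z_4$ is a node, take a path through it. Otherwise take a path through $z_3$.
If it contains no cell or node, then~\eqref{EQ:four} gives three edge-disjoint paths from a cell or node to it, and we reroute. Now use (a).

\smallskip
{\em Case 3: $P$ has no cell or node.}
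Let $F$ be an unbalanced inner face. Let $Z$ be a path along the outer circuit from $z_1$ to $z_2$ through $z\in\{z_3,z_4\}$.
If $F$ is disjoint from $Z$, or meets only one half of $Z$, then $F$ has an ear through $z$, and Lemma~\ref{LE:ear} applies.
So we may assume that every unbalanced face has edges on both halves, for both choices of $z$.

Suppose that $e_1,e_2$ are not consecutive. Then~\eqref{EQ:four} shows first that $F$ contains $z_3$ and $z_4$, and then that $P$ is a $4$-circuit.
Its two paths give opposite signs.

Suppose that $e_1,e_2$ are consecutive. Then two edges of $F$ form a split $X\cup T$ with $z_3,z_4\in T$.
The side $X$ is balanced because there is no cell, and $T$ is balanced if $F$ is chosen with $T$ minimal.
Since $P$ is not a twist, $T$ is $2$-connected. The outer path gives one closed pass.
A closed pass of $X$ together with the outer circuit of $T$ gives one of the opposite sign.
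\end{proof}

\begin{lemma}\label{LE:block}
Let $B\subseteq\Omega$ be a block without links whose complement is connected.
Suppose that $B$ contains a node, or is unbalanced and not a circuit. Then solving $B$ with even legs is controlled.
\end{lemma}
\begin{proof}
For a single node, use Proposition~\ref{PR:node}. Otherwise $B$ has at least three free vertices, all on its outer face.
Take cells as in Lemma~\ref{LE:safe}(a).
If the contracted graph has a cutvertex, then the boundary of a minimal side, with its cutvertex, is a circuit through two free vertices and a cell.
If it has no cutvertex but has a cell or node, then the outer circuit, rerouted if necessary, contains a cell or node and two other free vertices.
In both cases use Lemma~\ref{LE:control}(a).

In the remaining case, let $F$ be an unbalanced inner face.
If $F$ misses the outer circuit, then rerouting gives an ear through two free vertices.
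Otherwise some segment of the outer circuit is an ear of $F$.
The part of $B$ between this ear and $F$ is joined to the rest of $B$ by two edges, so by~\eqref{EQ:four} the ear contains two free vertices.
Apply Lemma~\ref{LE:ear}.
\end{proof}

\subsection{An application of an unbalanced circuit}\label{SEC:root}

Let $S$ be a $3$-set such that all $3$-sets properly contained in it satisfy Proposition~\ref{PR:node}.
Contract the maximal ones to nodes. The resulting graph $H$ on $S+v$ is cyclically $4$-edge-connected, so~\eqref{EQ:four} holds for $\Omega=S$.
Let $e_1,e_2,e_3$ be the legs of $S$, with ends $z_1,z_2,z_3$ in $H$.
Put $K=K(S)=S-z_3$. This pole has no split separating $e_1,e_2$ from its other two legs.

Suppose that a light set $L$ meets a $3$-set $R$ and that neither contains the other.
Then $L$ contains two legs of $R$ and has at least two legs inside $R$. Counting legs gives
\begin{equation}\label{EQ:cross}
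d(L\cup R)=d(R\setminus L)=3,\quad\text{and the third leg of $R$ is a leg of both sets.}
\end{equation}
So a light subset of $S$ lies in a node, or is a dangerous pole, or is $S$ or $S\setminus R'$, where $d(R')=3$ and $R'$ shares the only even leg of $S$.

An unbalanced circuit $N$ admits every boundary modulo $3$.
Hence, if $N$ is made odd, it accepts arbitrary nonzero even values on all edges attached to it.
Call a set {\em absorbing} on two legs if all pairs of nonzero even values on them extend to solutions, all of the same sign.

\begin{lemma}\label{LE:row}
Let $X$ be a pole with pieces $T_1,\dots,T_k$ for $12|34$.
Suppose that its legs $e_3,e_4$ are consecutive and lead to a set that is absorbing or complete on them. Then the union of the two sets is
\begin{enumerate}
\item[\rm(a)] absorbing or complete on $e_1,e_2$, by solutions that are safe on $X$;
\item[\rm(b)] complete on $e_1,e_2$, by solutions in which $T_1$ is the only pole in $X$ that can be unsafe,
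and no split of $X$ other than the first has two edges of weight $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Add the pieces in the order $T_k,\dots,T_1$, as in Lemma~\ref{LE:safe}(c).
An absorbing set becomes complete, and a complete set, used as a link, becomes absorbing. This proves (a).
For (b), if the set is already complete when we reach $T_1$, use Lemma~\ref{LE:safe}(e) on $T_1$.
\end{proof}

Let $N$ be an unbalanced circuit of $G$ inside $S$.
Let $H_N$ be obtained from $S+v$ by contracting the maximal $3$-sets disjoint from $N$, so that~\eqref{EQ:four} holds for $\Omega=S-V(N)$.
Let $B$ be the block of $H_N-V(N)-e_3$ containing $v$.
Take as cells the maximal dangerous poles in $B-v$ with no vertex of degree two in $B$.

\begin{lemma}\label{LE:root}
Suppose that $B\ne\{v\}$. Suppose also that $e_3$ ends on $N$, or that its end in $S$ lies in $B$ and is not separated from $v$ by a cell.
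Then $S$ is complete on $e_1,e_2$ for each nonzero even value on $e_3$.
At most one pole disjoint from $N$ is unsafe, and it is a piece of a cell.
\end{lemma}
\begin{proof}
Make $N$ odd. Every leg of $B$ leads to $N$, or is a bridge to a part whose solution can be negated.
So all legs of $B$ are at our disposal. Their ends lie on one face of $B$, because the complement of $B$ is connected.

Suppose first that the contracted graph has no cutvertex.
If $e_3$ ends on $N$, then the boundary of this face contains $v$ and at least two units.
Otherwise it contains at least three units. If it does not contain $v$, join $v$ to it by two internally disjoint paths;
one of the two resulting circuits through $v$ contains two units.
In each case, run the circuit as a path from $e_1$ to $e_2$.

Now suppose that some cell $X$ on a circuit through $v$ is a cutvertex, and let $F$ be the part of $B$ beyond it.
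The end of $e_3$ is not in $F$. By Lemma~\ref{LE:row}(b), it suffices to show that $F$ is absorbing or complete on its two legs to $X$, by safe solutions.
We use induction on $|F|$.

If the two legs end in different components of $F$, then $F$ is absorbing.
Otherwise join their ends by a new edge, let $B'$ be the block containing this edge, and contract the cells of $B'$.
If there is no cutvertex, then the new edge and all free vertices of $B'$ lie on one facial circuit.
There are at least two free vertices, by~\eqref{EQ:four} for $X\cup B'$, so $F$ is complete.

If there is a cutvertex, take one on a circuit through the new edge.
By induction and Lemma~\ref{LE:row}(a), this cell together with the part beyond it is complete or absorbing.
In the first case $F$ is complete. In the second, delete the cell and the part beyond it, and use induction.
\end{proof}

Apply Lemma~\ref{LE:safe}(e) to $K$, and join the two paths at $z_3$, using a family with $\delta\ne0$ if $z_3$ is a node.
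This gives a family on $S$ whose odd path $\Pi$ passes through $z_3$. We call it {\em standard}.
The same name is used when the passes and runs are chosen as in Section~\ref{SEC:sign}.

We may negate all even values in $K$ and keep the value on $e_3$. Thus $\delta=\pm\delta_0+\delta_1$ with $\delta_1\ne0$.
So {\em a standard family can be chosen with $\delta\ne0$}, and we always do so.

Let $S=Z_0\supset\dots\supset Z_m$ be the $3$-sets in $S$ that have the leg $e_3$.
Call $S$ {\em tied} at $e_3$ if every $K(Z_i)$ is plain and balanced.

\begin{lemma}\label{LE:complete}
Suppose that one of the following holds.
\begin{enumerate}
\item[\rm(i)] For some standard family, $S-V(\Pi)$ contains a node or an unbalanced odd circuit.
\item[\rm(ii)] $S$ is tied at $e_3$, or $z_3$ is a node that is tied at $e_3$.
\end{enumerate}
Then, for each nonzero even value on $e_3$, the set $S$ is complete on $e_1,e_2$ by solutions of defect at most $2$.
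In each of them, of any two disjoint non-adjacent bad sets, at least one meets $K$.
\end{lemma}
\begin{proof}
(ii) Let $z$ be the end of $e_3$ in $G$. Every unbalanced circuit of $Z_m$ contains $z$.
We claim that one of them, $N$, is disjoint from a path joining $e_1$ to $e_2$. This is clear if $m>0$.

If $m=0$, sign $S+v$ so that its negative edges are $e_1$ and one edge of $S$ at $z$ that is not adjacent to $e_1$.
These two edges lie in no common cut of size at most $3$, so $S+v$ is flow-admissible. Claim~\ref{CL:irreducible} gives $N$.

Apply Lemma~\ref{LE:root}. By~\eqref{EQ:cross}, all bad sets meeting $N$ contain $Z_m-z$.
By the same count, a cell meeting two of the sets $K(Z_i)$ is a union of such sets, so each of its pieces lies in one of them.
A piece that is a bad set is unbalanced, and therefore lies in $K$.

\smallskip
(i) No dangerous pole properly contained in $K$ meets both halves of $\Pi$.
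So Lemma~\ref{LE:root} applies to every unbalanced circuit $N$ of $G$ that avoids the vertices and nodes of $\Pi$.
In Cases 1 and 2 we choose $N$ so that any two bad sets meeting $N$ intersect or are adjacent, which is enough.

\smallskip
{\em Case 1: $S-V(\Pi)$ contains a node or a dangerous pole.}
If it contains a node, let $Y$ be a minimal $3$-set in this node. Otherwise let $Y=S$.
Let $M$ be a minimal unbalanced pole of $Y$ disjoint from $\Pi$, and take $N\subseteq M$. If there is no such pole, take any $N\subseteq Y$.

A bad set that meets $N$ and is not a pole of $Y$ contains all of $Y$ except possibly one end. Such a set meets all other bad sets that meet $N$.

Suppose that $X,X'$ are disjoint non-adjacent bad poles meeting $N$. Neither lies in $M$, so each contains two legs of $M$.
Both $M$ and its complement in $Y+v$ are then $2$-connected, so each of $X,X'$ has exactly two legs inside $M$.
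Thus two splits divide $M$ into $X\cap M$, a nonempty connected middle part, and $X'\cap M$.
By minimality, the middle part is balanced together with either neighbor. Hence $M$ is balanced, a contradiction.

\smallskip
In the other two cases, Case 1 fails, and $N$ is an unbalanced odd circuit of the family.

\smallskip
{\em Case 2: $N$ contains no link.}
A dangerous pole that meets $N$ also meets $\Pi$. If it does not contain $N$, then it has two legs on $\Pi$ and two on $N$.
In our constructions, such a pole is made safe by a link on $N$. So all dangerous poles meeting $N$ contain $N$.

\smallskip
{\em Case 3: $N$ contains a link.}
First we show that $N$ contains at most two links. Otherwise they belong to turning cells on one path that was run.
By planarity, their cyclic order on $N$ agrees with the order of the cells on $\Pi$.
So two consecutive links belong to cells on the same half of that path. Reroute the path between these cells along $N$.
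No new cell is met, and by (P3) the two cells are no longer turning. This contradicts our rule.

Let a link on $N$ arise from a pole $X\cup T$ as in Lemma~\ref{LE:safe}(c). The two edges from $X$ to $T$ end on $N$.
Keep the construction outside $X$, but no longer require the value $3$ at the links of $N$.
Then $N$ accepts all nonzero even values on these two edges, and Lemma~\ref{LE:row}(b) makes $X$, and hence $S$, complete.

Apart from $K$, the poles that can now be unsafe form two groups.
The first consists of the first piece of $X$, and of poles that contain $T$ and all other pieces of $X$.
The second consists of poles containing the other link of $N$ or, in the ring case, the end piece of $K$ on the other side of $N$.
Within each group, any two poles intersect or are adjacent. So the defect is at most $2$.
\end{proof}

\subsection{Proof of Proposition~\ref{PR:node}}\label{SEC:three}

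We use induction on $|S|$ and keep the notation of Section~\ref{SEC:root}.
We also prove that {\bf(C)} is needed only when $S$ is tied at $e_3$, and that in {\bf(A)} the twins can be chosen as follows.
\begin{quote}
$(\dagger)$ There is an index $i$ such that no set $Z_h\setminus Z_j$ with $h<j\le i$ is light,
and, of any two disjoint non-adjacent bad sets of a twin, at least one meets $K(Z_i)$.
Moreover, the families induced on $Z_0,\dots,Z_i$ have $\delta\ne0$, and all or none of them are even.
\end{quote}

By Claim~\ref{CL:irreducible}, Lemma~\ref{LE:block} applies to $S$.
In a safe solution with even legs, every light set lies in a node, so the defect is $0$. If no flexible solution is used on a node, the solution is rigid.
An alterable solution has a twin: when the solution on a node is replaced by its twin, every new light set lies in the node or contains it.
This proves the first assertion of the proposition.

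In all families constructed below, only $S$ and sets $S\setminus R'\supseteq K$ can be bad, and any two of these intersect.

\begin{claim}\label{CL:good}
Such a family is flexible if its members have twins. It is rigid if it is even, $\delta\ne0$, and it is rigid on every node.
\end{claim}
\begin{proof}
Consider a member in which $e_1,e_2$ have weight $1$.
Suppose that its least lift is incompatible. Then Theorem~\ref{TH:convert} realizes this lift from the twin, since $2\cdot2+4\le8$.
It realizes the lift with $\pm4$ on $e_3$ from the member itself, since $2\cdot1+6\le8$. So (H2) holds with $Z=S$.
Suppose that the least lift is compatible and that $S\setminus R'$ is light. Then $R'$ is light by~\eqref{EQ:comp}, and (H3) holds.
Thus the defect is $0$.

For the second statement, sign the edges at $v$ so that the three members are flows on $S+v$. This is possible because $\delta\neq0$.
The flows have sign $+1$ because the family is even. Contract the maximal exact $3$-sets.
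Every light set avoiding $v$ now contains $z_1$ and $z_2$, and there are no two disjoint ones.
The value $\pm5$ can occur only on $e_1$ or $e_2$, so Lemma~\ref{LE:vertex} shows that $S$ is exact.
\end{proof}

In particular, {\bf(A)} holds, with $i=0$ in $(\dagger)$, in each of the following two situations.
\begin{enumerate}
\item[(S1)] A family with $\delta\ne0$ is alterable inside $K$.
\item[(S2)] Lemma~\ref{LE:complete} applies, and there are two families with $\delta\ne0$ and opposite signs.
\end{enumerate}
In (S2), the solutions given by Lemma~\ref{LE:complete} are twins for one of the two families.

\begin{claim}\label{CL:two}
Unless $K$ is plain and balanced, either {\rm(S1)} holds or there are two families with $\delta\ne0$ and opposite signs.
Either both are standard, or $K$ is plain and neither has an unbalanced odd circuit outside $z_3$.
\end{claim}
\begin{proof}
Suppose first that we are not in the ring case.
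If $K$ contains a cell or node, reroute $\Pi$ through one and use Lemma~\ref{LE:control}(a).
Otherwise take an unbalanced inner face of $K$.
By~\eqref{EQ:four}, it does not meet both halves of the outer path of $S$ through $z_3$, so Lemma~\ref{LE:ear} applies.

In the ring case, let $T_1,\dots,T_k$ be the pieces. Suppose that some $T_j$ is dangerous or contains a node.
If $j\in\{1,k\}$, apply Lemma~\ref{LE:control}(b), or Proposition~\ref{PR:node} for a rung, to its closed pass.
Otherwise extend the passes of $T_1$ and $T_k$ up to $T_{j-1}$ and $T_{j+1}$.
If one of the resulting passes is open, run the circuit through its link and $T_j$, and argue in the same way.
If both are closed, apply Lemma~\ref{LE:block} in $T_j$.

It remains to treat plain balanced pieces. Switch them to be all-positive.
Let $c_j$ be the split between $T_j$ and $T_{j+1}$, and call it negative if its two edges have opposite signs.
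Both $K-T_1$ and $K-T_k$ are dangerous. So there are at least two negative splits, or exactly one, $c_j$, with $1<j<k-1$.

Draw the row horizontally with $e_1,e_2$ at the top. We run a path from $e_1$ to $e_2$ inside $K$ that uses one edge of each split.
Say that a piece {\em separates} if its two unused legs are not joined in the rest of the piece.
We make every $2$-connected piece separate, by passing through the end of an unused leg.
A rung separates exactly when the path changes there between top and bottom.

If $c_j$ is negative and $T_j,T_{j+1}$ separate, then the component of the remainder containing the unused edge of $c_j$ contributes a nonzero amount to $\delta$.
This component can be negated without changing $e_3$, so we can make $\delta\ne0$.

If $c_j$ is the only negative split, use the bottom edge only at $c_j$ for one path, and only at $c_{j-1}$ and $c_{j+1}$ for the other.
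If $c_j$ and $c_l$ are negative with $j<l$, use the bottom edge only at $c_j$ for one path, and only at $c_j$ and $c_l$ for the other.
The two paths have opposite signs.

The preceding argument gives $\delta\ne0$, except for the last path when $l=j+1$ and $T_{j+1}$ is a rung.
There $T_j$ and $T_{j+2}$ separate. The three edges at the unused vertex of the rung have the same outflow $g\ne0$ modulo $3$,
and they contribute $\pm(g-g-g)\ne0$.

For each of these paths some piece separates, so all odd circuits outside $z_3$ lie in pieces.
Hence they are balanced, and the family is safe on $K$.
\end{proof}

We finish by considering three cases.

\smallskip
{\em Case 1: hypothesis {\rm(ii)} of Lemma~\ref{LE:complete} holds, and $z_3$ is not a node of type {\bf(A)} or {\bf(B)}.}
If $K$ is not plain and balanced, then Claim~\ref{CL:two} gives (S1) or (S2).
Otherwise $S$ is tied, and a standard family is rigid by Claim~\ref{CL:good}.

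There is a second family of the opposite sign. If $z_3$ is a node, use its flexible family.
If not, run a path in $K$ through a neighbor of $z_3$; this leaves no unbalanced circuit.
By Lemma~\ref{LE:complete} and Claim~\ref{CL:good}, one of the two families is flexible. So {\bf(A)} or {\bf(C)} holds.

\smallskip
{\em Case 2: $z_3$ is a node of type {\bf(B)}, or $z_3$ is not a node and $S$ is not tied.}
By {\bf(B)} or Claim~\ref{CL:two}, we may assume that there are two families with $\delta\ne0$ and opposite signs.
If one uses a flexible solution on a node, then (S1) holds. Assume that neither does.
If both are even, then Claim~\ref{CL:good} gives {\bf(B)}.
Otherwise the one that is not even is standard and satisfies hypothesis (i) of Lemma~\ref{LE:complete}. So (S2) holds.

\smallskip
{\em Case 3: $z_3$ is a node of type {\bf(A)}.}
Take a standard family. We may assume that it is rigid on the nodes in $K$.
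If the number of unbalanced odd circuits in $K$ is odd, then hypothesis (i) holds, and Claim~\ref{CL:two} gives (S1) or (S2).

Suppose that this number is even. Then the families on $S$ and on $z_3$ are both even or both not even.
Replace the solutions on $z_3$ by their twins, and let $Z_i$ be given by $(\dagger)$ for $z_3$.

Consider a member of a family with $\delta\ne0$ whose odd legs have weight $1$. Its least lift is compatible exactly when the family is even.
Hence, by~\eqref{EQ:comp}, no set $S\setminus Z_j$ with $j\le i$ is light.
Every other light set that is not inside a node contains $K(Z_i)$.
So the new solutions have defect at most $2$ and satisfy $(\dagger)$. By Claim~\ref{CL:good}, {\bf(A)} holds. \qed

\subsection{Completion of the proof of Theorem~\ref{TH:main}}

We choose an unbalanced circuit $N$ such that at most two disjoint light sets can meet $N$,
and such that Lemma~\ref{LE:block} applies to a block of the rest of the graph.
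The first property holds if $N$ lies in a minimal unbalanced $2$-connected set $M$ with at most four legs.
Indeed, every other light set meeting $M$ contains two legs of $M$.

If $G$ has a nontrivial $3$-edge-cut, take such sets $N\subseteq M\subseteq Y_0$, and contract $V(G)\setminus Y_0$ to a node.
After $N$ is deleted, some block contains this node.

Otherwise $G$ is cyclically $4$-edge-connected. It has three disjoint minimal sets $M$, with unbalanced circuits $N_1,N_2,N_3$.
Take three disjoint paths from $N_3$ to $N_1\cup N_2$. We may assume that two of them end on $N_2$.
Put $N=N_1$. Then $G-V(N)$ has an unbalanced block that is not a circuit.

In both cases~\eqref{EQ:four} holds for the complement $\Omega$ of $V(N)$, and every block of $\Omega$ has a connected complement.
By Lemmas~\ref{LE:safe}(a) and~\ref{LE:block}, solving $\Omega$ with even legs is controlled. Every such solution extends over $N$.

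Hence $G$ has a solution of sign $+1$. It is one of two solutions with opposite signs, or an alterable solution, or the result of altering one.
At most two disjoint bad sets meet $N$, and an alteration adds at most $2$ to the defect.
So the defect is at most $4$. By Theorem~\ref{TH:convert}, $G$ has a $6$-NZF, a contradiction. \qed

\end{document}
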